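\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Adiabatic Theorem for the Dicke Model without a Commutator
Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the adiabatic theorem of Avron and Elgart for a
slowly rotated two level system coupled to massless photons. In the
rotating frame, an elementary inequality for $e^{-isx}$ bounds the
adiabatic error by the norm of a single vector, which can be computed
exactly. The error $O(1/\tau)$ in dimensions $d>3$, the error
$O(\sqrt{\log\tau}/\tau)$ in $d=3$, and the Lamb shift correction to the
time scale are all read off from one formula. The same method shows that
these rates are optimal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the adiabatic evolution of a ground state that soft
photons have deprived of its spectral gap. A basic example is the Dicke
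model: a two level system with level spacing $m$, coupled to a radiation
field in $d$ dimensions. Suppose the two level system is rotated through a
fixed angle in a long time $\tau$. How closely does the state follow the
instantaneous ground state, and with which energy should $1/\tau$ be
compared?

Avron and Elgart answered both questions in Theorem IV.1 of \cite{ae}. The
error is $O(1/\tau)$ if $d>3$ and $O(\sqrt{\log\tau}/\tau)$ if $d=3$, and
the relevant energy is $m$ minus the Lamb shift.

The proof in \cite{ae} extends Kato's method \cite{kato}. An integration
by parts reduces the problem to the operator equation
$[\dot P,P]=[H,X]+Y$. One then finds a formal solution $X$, makes it
bounded with an infrared cutoff, estimates the remainder $Y$, and balances
the cutoff against $\tau$. In \cite{ae2} the same authors treat general
eigenvalues without a gap. The simplest version of this argument that we
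know is due to Teufel \cite{teufel}, who builds $X$ from the resolvent at a
nearby complex energy; see also \cite{schmid}. It retains the approximate
commutator equation, the integration by parts and the regularization
parameter. Bornemann's proof by weak convergence \cite{bornemann} gives no
rate. Burgarth, Facchi, Gramegna and Yuasa \cite{bfgy} obtain adiabatic
and strong coupling bounds, in the presence of a gap, by integrating by
parts in a rotating frame.

Our proof has two steps. First, the spectral theorem bounds the error by a
constant times $\|(\tau H-i)^{-1}\sigma\psi\|$, where $\psi$ is the ground
state and $\sigma$ generates the rotation. Second, we compute this vector
by solving two linear equations. There is no commutator equation, no
integration by parts, no cutoff and no parameter to optimize. Since the
second step is exact and the first loses only a constant factor, we also
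get a matching lower bound, which \cite{ae} does not contain. It is given
in the Appendix.

The individual tools are known. The rotating frame is standard in magnetic
resonance \cite{rrs}. Comparing the displacement of a vector under a
one-parameter group with a resolvent of the generator is classical in
approximation theory \cite{bb}. The use of complex energies in gapless
adiabatic theory is in \cite{teufel}. The resolvent computation is that of
Friedrichs \cite{friedrichs}, and its zero energy version underlies the
choice of $X$ in \cite{ae}. Our observation is that, once these tools are
combined, the rest of the usual argument can be dropped. We use the fact
that the rotation has constant angular velocity. This is the hypothesis of
Theorem IV.1 of \cite{ae}, which we prove in full. We make no claim to
simplify the theorems of \cite{ae2,teufel} for general time dependence.

\section{The Adiabatic Theorem and a Resolvent Bound}

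In this section we define the adiabatic error and reduce it to a time
independent quantity. Let $H$ be self-adjoint, let $\sigma$ be bounded and
self-adjoint, and let $\psi$ be a unit vector with
\begin{equation}
H\psi=0,\qquad \langle\psi|\sigma\psi\rangle=0. \label{hyp}
\end{equation}
Put $V(s)=e^{is\sigma}$, $H(s)=V(s)HV^\dagger(s)$, $\psi_s=V(s)\psi$ and
$P(s)=|\psi_s\rangle\langle\psi_s|$. In the scaled time $s=t/\tau$, the
Schr\"odinger evolution $U_\tau$ and Kato's adiabatic evolution $U_A$ are
defined by
\begin{equation}
i\dot U_\tau=\tau H(s)U_\tau,\qquad \dot U_A=[\dot P,P]\,U_A,\qquad
U_\tau(0)=U_A(0)=1. \label{evol}
\end{equation}
The adiabatic error is
\begin{equation}
\delta_\tau(s)=\|(U_\tau(s)-U_A(s))P(0)\|=\|U_\tau(s)\psi-U_A(s)\psi\|.
\end{equation}

\medskip\noindent{\bf Theorem II.1.}
Assume (\ref{hyp}). Then, for all $\tau>0$ and $s\in[0,1]$,
\begin{equation}
\delta_\tau(s)\le\sqrt5\,(1+\|\sigma\|)\,\|(\tau H-i)^{-1}\sigma\psi\|.
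\label{bound}
\end{equation}

Remarks: 1. Nothing is assumed about the rest of the spectrum of $H$.

2. After taking the supremum over $s$, the reverse inequality holds with a
different constant; see the Appendix.

\medskip
Proof: Let $L=\tau H+\sigma$, which is self-adjoint on the domain of $H$.
The equations (\ref{evol}) are solved by
\begin{equation}
U_\tau(s)=V(s)e^{-isL},\qquad U_A(s)\psi=V(s)\psi. \label{frame}
\end{equation}
The first formula follows by differentiating on the domain of $H$. For the
second, (\ref{hyp}) gives $\langle\psi_s|\dot\psi_s\rangle=0$, so
$[\dot P,P]=|\dot\psi_s\rangle\langle\psi_s|-|\psi_s\rangle\langle\dot\psi_s|$
maps $\psi_s$ to $\dot\psi_s$. Solutions are unique because both equations
conserve the norm.

For real $x$ and $s\in[0,1]$, the number $|e^{-isx}-1|$ is at most $|x|$
and at most $2$. Hence
\begin{equation}
(1+x^2)\,|e^{-isx}-1|^2\le x^2+4x^2=5x^2.
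\end{equation}
By (\ref{frame}), the spectral theorem for $L$, and $L\psi=\sigma\psi$,
\begin{equation}
\delta_\tau(s)=\|(e^{-isL}-1)\psi\|
\le\sqrt5\,\|(L-i)^{-1}L\psi\|
=\sqrt5\,\|(L-i)^{-1}\sigma\psi\|. \label{key}
\end{equation}
Finally, $(L-i)^{-1}=\big(1-(L-i)^{-1}\sigma\big)(\tau H-i)^{-1}$, and the
first factor has norm at most $1+\|\sigma\|$. \hfill$\square$

\section{A First Example: The Friedrichs Model}

To illustrate the bound we recover Theorem III.1 of \cite{ae}. This
section is not used later. On $\mathbb C\oplus L^2([0,1],k^{d-1}dk)$ take
\begin{equation}
H=\begin{pmatrix}0&0\\0&k\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&\langle f|\\ |f\rangle&0\end{pmatrix},\qquad
\psi=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}

\medskip\noindent{\bf Theorem III.1.}
If $f/k$ is square integrable, then
$\delta_\tau(s)\le\sqrt5\,(1+\|f\|)\,\|f/k\|/\tau$ for $s\in[0,1]$.

\medskip
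Proof: Condition (\ref{hyp}) holds, $\|\sigma\|=\|f\|$, and the last norm
in (\ref{bound}) is $\|f/(\tau k-i)\|\le\|f/k\|/\tau$. \hfill$\square$

\section{Application to the Dicke Model}

In this section we define the model, identify its ground state, and
evaluate the right hand side of (\ref{bound}).

\subsection{The Model}

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^d)$,
$d\ge3$, with vacuum $|0\rangle$, commutation relations
$[a(f),a^\dagger(g)]=\langle f|g\rangle$, and field energy
$E=\int|k|\,a^\dagger(k)a(k)\,d^dk$. On $\mathbb C^2\otimes\mathcal F$ the
Dicke Hamiltonian is
\begin{equation}
H=\begin{pmatrix}
E/\alpha&\sqrt\alpha\,a^\dagger(f)\\
\sqrt\alpha\,a(f)&m+E/\alpha
\end{pmatrix}, \label{dicke}
\end{equation}
where $\alpha>0$ is the fine structure constant. The form factor
$f\in L^2(\mathbb R^d)$ has at worst a square root singularity at the
origin: for some $K,\kappa>0$,
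\begin{equation}
|f(k)|\le K|k|^{-1/2}\qquad\text{for }|k|\le\kappa. \label{ir}
\end{equation}
Since $d\ge3$, the integral $\mathcal E=\int|f|^2|k|^{-1}d^dk$ is finite.
The quantity $\alpha^2\mathcal E$ is the Lamb shift of \cite{ae}. As in
that paper, we assume
\begin{equation}
\Delta:=m-\alpha^2\mathcal E>0. \label{delta}
\end{equation}

\subsection{The Ground State}

The facts in this subsection are known \cite{hs,ae}. We prove them to keep
the note self-contained. The Schwarz inequality and the commutation
relations give
\begin{equation}
\|a(f)\Phi\|^2\le\mathcal E\,\|E^{1/2}\Phi\|^2,\qquad
\|a^\dagger(f)\Phi\|^2=\|a(f)\Phi\|^2+\|f\|^2\|\Phi\|^2.
\end{equation}
So the off-diagonal part of $H$ is a symmetric perturbation of relative
bound zero, and by the Kato--Rellich theorem $H$ is self-adjoint on
$\mathbb C^2\otimes\operatorname{Dom}E$. For $\Psi=(\Psi_1,\Psi_2)$ in this
domain put $x=\alpha^{-1/2}\|E^{1/2}\Psi_1\|$ and $y=\|\Psi_2\|$. Then
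\begin{equation}
\langle\Psi|H\Psi\rangle\ge x^2-2\alpha\sqrt{\mathcal E}\,xy+my^2
=(x-\alpha\sqrt{\mathcal E}\,y)^2+\Delta\,y^2.
\end{equation}
The right hand side is positive unless $x=y=0$, that is, unless $\Psi$ is
a multiple of
\begin{equation}
\psi=\begin{pmatrix}|0\rangle\\0\end{pmatrix}.
\end{equation}
Since $H\psi=0$, this vector is the unique ground state.

\subsection{The Rotation}

Rotations about the $x$ axis are generated by $\sigma=\sigma_x\otimes\mathbf 1$,
which exchanges the two components:
\begin{equation}
V(s)=e^{is\sigma_x}\otimes\mathbf 1,\qquad
\sigma\psi=\begin{pmatrix}0\\|0\rangle\end{pmatrix}. \label{rot}
\end{equation}
Thus $\|\sigma\|=1$, condition (\ref{hyp}) holds, and $P(s)$ is the ground
state projection of $H(s)$.

\subsection{The Adiabatic Theorem}

\noindent{\bf Theorem IV.1.}
Let $d\ge3$, let $f\in L^2(\mathbb R^d)$ satisfy (\ref{ir}), and assume
(\ref{delta}). For the Dicke Hamiltonian (\ref{dicke}) rotated by
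(\ref{rot}), and all $\tau>0$ and $s\in[0,1]$,
\begin{equation}
\delta_\tau(s)\le\frac{5\sqrt{1+\alpha^3I_\tau}}{\Delta\,\tau},\qquad
I_\tau=\int\frac{|f(k)|^2\,d^dk}{|k|^2+\alpha^2/\tau^2}. \label{main}
\end{equation}
In particular, for $\tau\ge2$,
\begin{equation}
\|(U_\tau(s)-U_A(s))P(0)\|\le\frac{C}{m-\alpha^2\mathcal E}
\begin{cases}
1/\tau,&d>3,\\
\sqrt{\log\tau}/\tau,&d=3,
\end{cases}\label{rates}
\end{equation}
where $C$ does not depend on $s$, $\tau$ or $m$.

\medskip
Remarks: 1. Eq.~(\ref{rates}) is Theorem IV.1 of \cite{ae}, including its
assertion about the time scale: the part of the gap is played by $m$
corrected by the Lamb shift.

2. For fixed $f$, the proof shows that $C$ can be chosen uniformly in
$0<\alpha\le1$, since $\alpha^3\log(1/\alpha)$ is bounded there.

\medskip
Proof: We compute $(\tau H-i)^{-1}\sigma\psi$. If $g$ and $|k|g$ are square
integrable, then by (\ref{dicke})
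\begin{equation}
\Big(H-\frac i\tau\Big)
\begin{pmatrix}a^\dagger(g)|0\rangle\\ |0\rangle\end{pmatrix}
=\begin{pmatrix}
a^\dagger\big((|k|/\alpha-i/\tau)\,g+\sqrt\alpha\,f\big)|0\rangle\\
\big(m-i/\tau+\sqrt\alpha\,\langle f|g\rangle\big)|0\rangle
\end{pmatrix}.
\end{equation}
The upper entry vanishes for $g=-\alpha^{3/2}f/(|k|-i\alpha/\tau)$. For this
choice $g$ and $|k|g$ are square integrable, $\|g\|^2=\alpha^3I_\tau$, and
the right hand side is $D_\tau\,\sigma\psi$, where
\begin{equation}
D_\tau=m-\frac i\tau-\alpha^2\int\frac{|f(k)|^2\,d^dk}{|k|-i\alpha/\tau}.
\label{D}
\end{equation}
The integral has modulus at most $\mathcal E$, so
$|D_\tau|\ge\operatorname{Re}D_\tau\ge\Delta$. Dividing by $\tau D_\tau$ we
get
\begin{equation}
\|(\tau H-i)^{-1}\sigma\psi\|=\frac{\sqrt{1+\alpha^3I_\tau}}{\tau\,|D_\tau|}.
\label{exact}
\end{equation}
Theorem II.1 now gives (\ref{main}), since $2\sqrt5<5$. By (\ref{ir}), with
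$|S^{d-1}|$ the area of the unit sphere,
\begin{equation}
I_\tau\le\frac{\|f\|^2}{\kappa^2}
+K^2|S^{d-1}|\int_0^\kappa\frac{k^{d-2}\,dk}{k^2+\alpha^2/\tau^2}.
\end{equation}
The last integral is at most $\kappa^{d-3}/(d-3)$ if $d>3$, and equals
$\frac12\log(1+\kappa^2\tau^2/\alpha^2)$ if $d=3$. This proves
(\ref{rates}). \hfill$\square$

\appendix
\section{Optimality of the Rate and of the Time Scale}

The proof of Theorem IV.1 is complete without this Appendix. Here we show
that, for large $\tau$, it loses only a numerical factor.

For real $x\ne0$,
\begin{equation}
\int_0^1|e^{-isx}-1|^2\,ds=2\Big(1-\frac{\sin x}{x}\Big)
\ge\min\Big(\frac{x^2}{4},1\Big)\ge\frac{x^2}{4(1+x^2)}. \label{scalar}
\end{equation}
The first inequality follows from $\sin x/x\le1-x^2/6+x^4/120$ when
$|x|\le2$, and from $\sin x/x\le1/2$ when $|x|\ge2$. At $x=0$ both ends of
(\ref{scalar}) vanish. In the setting of Theorem II.1, integrate
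(\ref{scalar}) against the spectral measure of $L$ in the state $\psi$.
The two equalities in (\ref{key}) give
\begin{equation}
\int_0^1\delta_\tau(s)^2\,ds\ge\tfrac14\,\|(L-i)^{-1}\sigma\psi\|^2.
\end{equation}
Since $(\tau H-i)^{-1}=\big(1+(\tau H-i)^{-1}\sigma\big)(L-i)^{-1}$, we
obtain the converse of (\ref{bound}):
\begin{equation}
\sup_{0\le s\le1}\delta_\tau(s)\ge
\frac{\|(\tau H-i)^{-1}\sigma\psi\|}{2(1+\|\sigma\|)}.
\end{equation}

In the Dicke model the numerator is given by (\ref{exact}), and
$D_\tau\to\Delta$ as $\tau\to\infty$ by dominated convergence in
(\ref{D}). Hence, under the hypotheses of Theorem IV.1 and for all
sufficiently large $\tau$,
\begin{equation}
\frac15\,\frac{\sqrt{1+\alpha^3I_\tau}}{\Delta\,\tau}
\le\sup_{0\le s\le1}\delta_\tau(s)
\le5\,\frac{\sqrt{1+\alpha^3I_\tau}}{\Delta\,\tau}.
\end{equation}
So neither the dependence on $\Delta$ nor the rate $1/\tau$ for $d>3$ can be
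improved. Now let $d=3$, and suppose the square root singularity is
actually present: $|f(k)|\ge K_1|k|^{-1/2}$ for $|k|\le\kappa_1$, with
$K_1,\kappa_1>0$. Then
$I_\tau\ge2\pi K_1^2\log(1+\kappa_1^2\tau^2/\alpha^2)$, and
$\sup_s\delta_\tau(s)$ is exactly of order $\sqrt{\log\tau}/\tau$.

\end{document}
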